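\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Test spaces for coarse universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\om}{\omega}
\newcommand{\ku}{\mathcal}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\wrk}{\mathsf{wrk}}
\newcommand{\CR}{\mathcal{CR}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\begin{document}

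\begin{abstract}
Baudier and Rosendal proved that a separable metric space that coarsely contains all the integer Schreier spaces is coarsely universal. We determine exactly which classes of separable metric spaces can replace the Schreier spaces in this theorem, both for metric and for Banach space targets. In each case they are the classes on which an explicit ordinal rank is unbounded. The two answers differ. For metric targets no analytic class of non-universal spaces will do, whereas for Banach targets a single countable space without coarse rays suffices. We deduce a coarse analogue of Dodos' theorem on analytic classes of non-universal Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Extending work of Szlenk \cite{Szlenk}, Bourgain \cite{Bourgain} discovered that isomorphic universality of a separable Banach space can be tested on the separable reflexive spaces alone. After contributions of Bossard \cite{Bossard} and of Argyros and Dodos \cite{AD}, it was Dodos \cite{Dodos} who found all the classes that can serve this purpose. They are those that are not contained in any analytic class of non-universal spaces or, equivalently, those on which an ordinal index is unbounded.

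This paper concerns the same question for coarse embeddings. From now on, a metric space is called \emph{universal} if it contains a coarse copy of every separable metric space. By Aharoni's theorem \cite{Aharoni}, this means that it contains a coarse copy of $c_0$. A class $\ku C$ of separable metric spaces is a \emph{test class} for a given family of targets if every target that contains a coarse copy of each member of $\ku C$ is universal. The general problem of finding such classes was posed by Baudier, Lancien, Motakis and Schlumprecht \cite[Problem 1.1]{BLMS}. They showed that the separable reflexive asymptotic-$c_0$ spaces form a test class for separable metric spaces. Under MA$+\neg$CH, they showed the same for the spaces $\Z[\ku S_\alpha]_{c_0}$, $\alpha<\om_1$, of integer vectors in $c_0$ supported on a set from the Schreier family $\ku S_\alpha$. The main theorem of Baudier and Rosendal \cite{BR} is that the latter result holds in ZFC. In the Lipschitz category, R.~J.~Smith has shown that the countable complete discrete spaces suffice (see \cite[Remark 6.12]{BLP}).

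These results provide examples of test classes. We find all of them, working in ZFC. Analytic classes and the ranks $\rk$ and $\wrk$ are defined in Section \ref{sec:metric}.

\begin{thmA}
The following are equivalent for a class $\ku C$ of separable metric spaces.
\begin{enumerate}
\item $\ku C$ is a test class for separable metric spaces.
\item Every analytic class containing $\ku C$ has a universal member.
\item $\sup_{M\in\ku C}\rk(M)=\om_1$.
\end{enumerate}
\end{thmA}

As $\rk(\Z[\ku S_\alpha]_{c_0})\ge\om^\alpha$, the theorem of \cite{BR} is a special case. Theorem A also shows that no countable family of non-universal spaces is a test class for separable metric spaces. This changes when the target is a Banach space. Let us call a metric space $M$ \emph{weakly universal} if there is a constant $C$ so that, for every $N$, there are a map $\phi\colon c_0\to M$ and a number $R$ with
$$
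\norm{x-y}\le1\;\Rightarrow\; d(\phi(x),\phi(y))\le C
\quad\text{and}\quad
\norm{x-y}\ge R\;\Rightarrow\; d(\phi(x),\phi(y))\ge N.
$$
An example is the following coarse disjoint union of bounded grids in $c_0$:
$$
\mathbb B=\bigcup_{n\ge1}\big\{x\in c_0 \;\big|\; x(1)=4^n\text{ and }x(i)\in\{0,\ldots,n\}\text{ for all }i\ge2\big\}.
$$
This space is countable and contains no coarse copy of $[0,\infty)$, so it is far from universal.

\begin{thmB}
Let $M$ be a separable metric space.
\begin{enumerate}
\item If $M$ is weakly universal, then every Banach space, separable or not, that contains a coarse copy of $M$ is universal.
\item If $M$ is not weakly universal, then $M$ coarsely embeds into a separable Banach space that is not universal.
\end{enumerate}
\end{thmB}

Thus, for Banach targets, the whole Schreier hierarchy can be replaced by the single space $\mathbb B$. The closest earlier result is due to Rosendal \cite[Theorem 3]{Ros23}, who proved that a Banach space $X$ coarsely embeds into a Banach space $Y$ when their coarse embeddability ratio $\CR(X,Y)$ is infinite and $Y\oplus Y$ embeds isomorphically into $Y$. See also \cite{Ros17} and \cite{Das}. A Banach space $Y$ is weakly universal exactly when $\CR(c_0,Y)=\infty$, so part (1) removes the assumption on $Y\oplus Y$ for $X=c_0$. Part (2) is the main step towards the description of all test classes for Banach spaces.

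\begin{thmC}
The following are equivalent for a class $\ku C$ of separable metric spaces.
\begin{enumerate}
\item $\ku C$ is a test class for separable Banach spaces.
\item Every analytic class containing $\ku C$ has a weakly universal member.
\item $\sup_{M\in\ku C}\wrk(M)=\om_1$.
\end{enumerate}
\end{thmC}

For classes of Banach spaces we obtain the coarse form of the theorem of Dodos.

\begin{corD}
Let $\ku A$ be a class of separable Banach spaces that is analytic in the Effros--Borel structure and has no universal member. Then all members of $\ku A$ coarsely embed into one separable Banach space that is not universal. Consequently, a class of separable Banach spaces is a test class for separable Banach spaces if and only if it is one for separable metric spaces.
\end{corD}

In Section \ref{sec:metric}, we introduce the ranks and prove Theorem A by a metric version of the tree amalgamations of \cite{AD,Dodos}. Section \ref{sec:banach} deals with Banach targets. There we characterise the failure of weak universality by a concentration property modelled on Kalton's property $\ku Q$ \cite{Kalton}. The main tool is the dual Ramsey theorem of Carlson and Simpson \cite{CS}. The idea of applying this theorem to bounded sequences under the supremum metric comes from work of Bice, de Rancourt, Hubi\v cka and Kone\v cn\'y \cite{BRHK23,BRHK25}. In the last section, we give a test class for separable metric spaces on which the Schauder basis rank of \cite{BR} is trivial.

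\section{Test classes for metric spaces}\label{sec:metric}

\subsection{Moduli and codes}
Metric spaces are non-empty, Banach spaces are real, and $\N=\{1,2,\ldots\}$. For a map $\phi$ between metric or pseudometric spaces, we write
$$
\kappa_\phi(t)=\inf_{d(x,y)\ge t}d(\phi(x),\phi(y)),\qquad
\om_\phi(t)=\sup_{d(x,y)\le t}d(\phi(x),\phi(y)).
$$
The map is a \emph{coarse embedding} if $\om_\phi$ takes finite values and $\kappa_\phi(t)\to\infty$ as $t\to\infty$. Both universality and weak universality pass from a space to any space into which it coarsely embeds.

Let $G=\Z[e_1,e_2,\ldots]$ be the integer grid of $c_0$. Points of $G$ at distance $n$ are joined by $n$ steps of length $1$, so every map $\phi$ on $G$ is $\om_\phi(1)$-Lipschitz. The rounding map $x\mapsto(\lfloor x(i)+\frac12\rfloor)_i$ from $c_0$ to $G$ moves points by at most $\frac12$ and sends pairs at distance at most $1$ to such pairs. We may therefore use $G$ in place of $c_0$ for both notions of universality. Fix an enumeration $G=\{x_1,x_2,\ldots\}$ without repetitions so that $x_k\in\Z[e_1,\ldots,e_k]$.

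Let $\D\subseteq\R^{\N\times\N}$ be the Polish space of pseudometrics on $\N$. We say that $d\in\D$ is a \emph{code} for $M$ if $d(n,m)=d_M(y_n,y_m)$ for some dense sequence $(y_n)$ in $M$. In this case $(\N,d)$ is coarsely equivalent to $M$. An \emph{analytic class} is the class of all spaces that have a code in a given analytic subset of $\D$. We note two facts.

First, for a separable metric space $E$, the set of $d$ for which $(\N,d)$ coarsely embeds into $E$ is analytic. Indeed, we may assume that $E$ is countable, and being a coarse embedding is then a Borel condition on $(d,\phi)\in\D\times E^\N$. Second, replacing $d(n,m)$ by $\max\{1,\lceil d(n,m)\rceil\}$ for $n\neq m$ is a Borel operation that turns $d$ into a coarsely equivalent integer-valued metric.

\subsection{Two embeddability ranks}
Let $D$ be a countable pseudometric space. We let $\ku T(D)$ consist of all tuples $(C;y_1,\ldots,y_k;R_1,\ldots,R_k)$ with $k\ge0$, $y_i\in D$ and $C,R_n\in\N$, so that
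$$
d(y_i,y_j)\le C\norm{x_i-x_j}
\qquad\text{and}\qquad
\norm{x_i-x_j}\ge R_n\;\Rightarrow\; d(y_i,y_j)\ge n
$$
for all $i,j,n\le k$. In contrast with \cite{BR}, the compression modulus is not fixed in advance but is built along with the map. Similarly, for $C,N\in\N$, we let $\ku T_{C,N}(D)$ consist of all tuples $(R;y_1,\ldots,y_k)$ with $R\in\N$ so that, for all $i,j\le k$,
$$
d(y_i,y_j)\le C\norm{x_i-x_j}
\qquad\text{and}\qquad
\norm{x_i-x_j}\ge R\;\Rightarrow\; d(y_i,y_j)\ge N.
$$
Order these sets by extension and add a root to each. Then $\ku T(D)$ has an infinite branch if and only if $D$ is universal. Also, $\ku T_{C,N}(D)$ has one if and only if some $\phi\colon G\to D$ satisfies $\om_\phi(1)\le C$ and $\kappa_\phi(R)\ge N$ for some $R$.

Write $|\ku T|$ for the rank of a countable well-founded tree $\ku T$, and put $|\ku T|=\om_1$ if $\ku T$ has an infinite branch. Set
$$
\rho(D)=|\ku T(D)|,\qquad \rho_w(D)=\sup_C\min_N|\ku T_{C,N}(D)|.
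$$
These ordinals do not change when points at distance $0$ are identified. They are countable exactly when $D$ is not universal, respectively not weakly universal. For a separable metric space $M$, we define
$$
\rk(M)=\sup_D\rho(D),\qquad \wrk(M)=\sup_D\rho_w(D),
$$
where $D$ ranges over the countable subsets of $M$. For $d\in\D$, we write $\ku T(d)$, $\rho(d)$, and so on, when $D=(\N,d)$.

\begin{lemma}\label{lem:bounded}
For $\alpha<\om_1$, the sets $\{d\mid\rho(d)\le\alpha\}$ and $\{d\mid\rho_w(d)\le\alpha\}$ are Borel. Moreover, the following hold for every analytic set $A\subseteq\D$.
\begin{enumerate}
\item If no element of $A$ is universal, then $\sup_A\rho<\om_1$.
\item If no element of $A$ is weakly universal, then $\sup_A\rho_w<\om_1$, and there are Borel maps $N_C\colon\D\to\N$, $C\in\N$, so that $\ku T_{C,N_C(d)}(d)$ is well-founded for all $d\in A$.
\end{enumerate}
\end{lemma}

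\begin{proof}
Each of the trees is a subtree of a fixed countable tree and is a Borel function of $d$. The trees of rank at most $\alpha$ form a Borel set, and the ranks in an analytic set of well-founded trees have a countable supremum \cite[Sections 31.A and 34.B]{Kechris}. This gives the first assertion and (1).

For (2), fix $C$. The analytic sets $A_N=\{d\in A\mid\ku T_{C,N}(d)\text{ is ill-founded}\}$ have empty intersection. By Novikov's separation theorem \cite[Theorem 28.5]{Kechris}, there are Borel sets $B_N\supseteq A_N$ with empty intersection. Let $N_C(d)$ be the least $N$ with $d\notin B_N$. The trees $\ku T_{C,N_C(d)}(d)$, with $d\in A$ and $C\in\N$, form an analytic set of well-founded trees, so their ranks are bounded below $\om_1$.
\end{proof}

\begin{lemma}\label{lem:easy}
For a class $\ku C$ of separable metric spaces, each of the following conditions implies the next.
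\begin{enumerate}
\item[(a)] All members of $\ku C$ coarsely embed into one separable metric space $E$ that is not universal.
\item[(b)] $\sup_{M\in\ku C}\rk(M)<\om_1$.
\item[(c)] $\ku C$ is contained in an analytic class with no universal member.
\end{enumerate}
The same holds with ``weakly universal'' and $\wrk$ in place of ``universal'' and $\rk$.
\end{lemma}

\begin{proof}
Given (a), apply Lemma \ref{lem:bounded} to the analytic set of all $d$ for which $(\N,d)$ coarsely embeds into $E$. It contains a code for each non-empty countable subset of each member of $\ku C$, so (b) follows. If the supremum in (b) is $\alpha$, then the Borel set $\{d\mid\rho(d)\le\alpha\}$ witnesses (c). The weak version is proved in the same way.
\end{proof}

\subsection{Tree amalgams}\label{sec:amalgam}
Let $(T,\le)$ be a countable tree, that is, a countable partial order with a least element in which every set $F_t=\{s\mid s\le t\}$ is a finite chain. Put $T_t=\{s\mid s\ge t\}$. Suppose $\delta$ is a function on the pairs of comparable nodes that is an integer-valued metric on every chain. The \emph{amalgam} $E(T,\delta)$ is the set $T$ with the distance
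$$
d(s,t)=\min\{\delta(w,s)+\delta(w,t)\mid w\le s\text{ and }w\le t\}.
$$
This extends $\delta$, and it is a metric because it is the path metric of the comparability graph weighted by $\delta$. To see this, take a shortest path with as few vertices as possible. The two neighbours of an interior vertex are incomparable, since otherwise that vertex could be deleted. Hence each interior vertex lies below both of its neighbours, and there is at most one such vertex.

For $C\ge0$, let $\pi_C(t)$ be the lowest node $w\le t$ with $d(w,t)\le C$. The map $\pi_C$ moves points by at most $C$, and
\begin{equation}\label{eq:comparable}
d(s,t)\le C\;\Rightarrow\;\pi_C(s)\text{ and }\pi_C(t)\text{ are comparable},
\end{equation}
since both lie below a node $w$ realising the minimum that defines $d(s,t)$.

\begin{lemma}\label{lem:tree}
Let $A$ be a non-empty analytic set of integer-valued metrics on $\N$. There is an amalgam $E(T,\delta)$ in which every chain is contained in an infinite branch, and whose infinite branches are, up to isometry, exactly the spaces $(\N,d)$ with $d\in A$.
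\end{lemma}

\begin{proof}
Write $A$ as the projection of a closed set $F\subseteq\Z^{\N\times\N}\times\N^\N$. Let the nodes of level $k\ge1$ be the restrictions $(d|_{\{1,\ldots,k\}^2},z|_{\{1,\ldots,k-1\}})$ of the pairs $(d,z)\in F$, ordered by extension. If $s\le t$ have levels $j\le k$ and $t$ is a restriction of $(d,z)$, put $\delta(s,t)=d(j,k)$. Since $F$ is closed, the infinite branches correspond to the points of $F$.
\end{proof}

\begin{prop}\label{prop:branch}
Let $X$ be $[0,\infty)$ or an infinite-dimensional Banach space, and suppose that $X$ coarsely embeds into $E(T,\delta)$. Then $T$ has an infinite branch. In the Banach space case, $X$ coarsely embeds into an infinite branch.
\end{prop}

\begin{proof}
Let $\phi$ be a coarse embedding. After composing with $\pi_C$ for $C=\om_\phi(1)$, we may assume by \eqref{eq:comparable} that $\phi(x)$ and $\phi(y)$ are comparable whenever $\norm{x-y}\le1$. Choose $R$ with $\kappa_\phi(R)>0$. Each set $\phi^{-1}(F_t)$ is then covered by finitely many balls of radius $R$.

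By a \emph{path} we mean a finite sequence in $X$ with steps of length at most $1$. If $t'$ is an immediate successor of $t$, then every node comparable with an element of $T_{t'}$ belongs to $T_{t'}\cup F_t$. Therefore,
\begin{itemize}
\item[($*$)] a path that avoids $\phi^{-1}(F_t)$ and meets $\phi^{-1}(T_{t'})$ is contained in $\phi^{-1}(T_{t'})$.
\end{itemize}
Let $t_1$ be the root, and suppose that $t_k$ has been chosen so that $\phi^{-1}(T_{t_k})$ has bounded complement. Outside a large ball centred at $0$, the map $\phi$ takes values in $T_{t_k}\setminus\{t_k\}$. Any two points outside this ball are joined by a path outside it. By ($*$), some immediate successor $t_{k+1}$ of $t_k$ is such that $\phi^{-1}(T_{t_{k+1}})$ has bounded complement. This defines an infinite branch $\sigma=\{t_1,t_2,\ldots\}$.

Now let $X$ be an infinite-dimensional Banach space and $x\in X$. Take $k$ maximal with $t_k\le\phi(x)$, and cover $\phi^{-1}(F_{t_k})$ by balls of radius $R$ with centres $z_1,\ldots,z_m$. Pick a unit vector $e$ at distance at least $\frac12$ from the span of the vectors $z_i-x$. The sequence $x,x+e,x+2e,\ldots$ starts outside $\phi^{-1}(T_{t_{k+1}})$ and eventually enters it. By ($*$), some $x+ne$ belongs to $\phi^{-1}(F_{t_k})$, and then
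$$
\tfrac n2\le\min_i\norm{ne-(z_i-x)}\le R.
$$
So $\phi^{-1}(\sigma)$ is $2R$-dense in $X$, and $X$ coarsely embeds into $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:easy}, we have (2)$\Rightarrow$(3)$\Rightarrow$(1). Suppose that (2) fails, as witnessed by an analytic set $A$ of codes. We may assume that $A$ is non-empty and, up to coarse equivalence, that it consists of integer-valued metrics. The countable space given by Lemma \ref{lem:tree} contains a coarse copy of every member of $\ku C$. By Proposition \ref{prop:branch}, it contains no coarse copy of $c_0$. Thus (1) fails.
\end{proof}

\subsection{Schreier spaces}
Ordered by end-extension, the Schreier family $\ku S_\alpha$ is a well-founded tree of rank at least $\om^\alpha$ (see \cite{BR}). Given $\{n_1<\ldots<n_k\}\in\ku S_\alpha$, let $y_i=\sum_{j\le i}x_i(j)e_{n_j}$ for $i\le k$. Then $\norm{y_i-y_j}=\norm{x_i-x_j}$, and
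$$
\{n_1<\ldots<n_k\}\mapsto(1;y_1,\ldots,y_k;1,\ldots,k)
$$
is a strictly increasing map from $\ku S_\alpha$ to $\ku T(\Z[\ku S_\alpha]_{c_0})$. Hence $\rk(\Z[\ku S_\alpha]_{c_0})\ge\om^\alpha$, and Theorem A contains the main theorem of \cite{BR}.

\section{Test classes for Banach spaces}\label{sec:banach}

\subsection{Rigid surjections}
Let $\N_0=\N\cup\{0\}$. A sequence $u\colon\N_0\to\N_0$ is \emph{rigid} if $u(0)=0$ and $u(p)\le1+\max_{q<p}u(q)$ for all $p\ge1$. For $r\in\N$, let $V_r$ be the set of rigid sequences with range $\{0,\ldots,r\}$, with the product topology. Let $V_\infty$ be the set of rigid sequences with range $\N_0$. Note that $u\circ h\in V_r$ for $u\in V_r$ and $h\in V_\infty$. The dual Ramsey theorem \cite[Theorem 1.2]{CS} reads as follows.

\begin{thm}[Carlson--Simpson]\label{thm:CS}
For every Borel colouring of $V_m$ with finitely many colours, there is $h\in V_\infty$ so that $\{w\circ h\mid w\in V_m\}$ is monochromatic.
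\end{thm}

We view a tuple in $V_{r_1}\times\cdots\times V_{r_k}$ as a sequence of columns. Its \emph{type} is the list of the distinct columns in order of first appearance. There are finitely many types, and types are preserved by composition with $h\in V_\infty$. The tuples of type $(\tau_0,\ldots,\tau_m)$ are exactly the sequences $p\mapsto\tau_{w(p)}$ with $w\in V_m$.

A map $f$ defined on $V_r$ is \emph{finitary} if $f(u)$ depends only on the values of $u$ up to and including the first occurrence of $r$. Such a map is locally constant and has countable range. To \emph{refine} $f$ is to replace it by $u\mapsto f(u\circ h)$ for some $h\in V_\infty$. The new map is again finitary. Applying Theorem \ref{thm:CS} once for each type and each colouring gives the following principle.

\begin{cor}\label{cor:refine}
Suppose we are given finitely many finitary maps and finitely many finite colourings of tuples, each computed from the values of the maps at the entries of the tuple. After refining all the maps by a suitable common $h$, the colours of a tuple depend only on its type.
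\end{cor}

Two sequences $u,v\in V_r$ are \emph{adjacent} if $\norm{u-v}_\infty\le1$, and \emph{disjoint} if they have disjoint supports. For a map $f$ from $V_r$ to a metric space, put
$$
\osc(f)=\sup_{u,v\text{ adjacent}}d(f(u),f(v)),\qquad
\sep(f)=\inf_{u,v\text{ disjoint}}d(f(u),f(v)).
$$
Refining neither increases $\osc$ nor decreases $\sep$. For $u\in V_r$, the sequences $p\mapsto\max\{u(p),\min\{p,j\}\}$, $j=0,\ldots,r$, belong to $V_r$. Consecutive ones are adjacent, the first is $u$, and the last does not depend on $u$. So $f$ is bounded whenever $\osc(f)<\infty$.

Three types of pairs in $V_r$ will have names:
$$
\begin{array}{ll}
\text{\emph{interlaced}}&(0,0),(1,0),(1,1),(2,1),(2,2),\ldots,(r,r-1),(r,r),\\[2pt]
\text{\emph{successive}}&(0,0),(1,0),(2,0),\ldots,(r,0),(r,1),(r,2),\ldots,(r,r),\\[2pt]
\text{\emph{twin}}&(0,0),(1,0),(0,1),(2,0),(0,2),\ldots,(r,0),(0,r).
\end{array}
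$$
Interlaced pairs are adjacent and twin pairs are disjoint. For $\bar n=(n_1<\ldots<n_r)$ in $\N$, define the \emph{staircase} $s_{\bar n}\in V_r$ by $s_{\bar n}(p)=|\{j\mid n_j\le p\}|$. The pair $(s_{\bar n},s_{\bar m})$ is adjacent if $n_1\le m_1\le n_2\le\ldots\le n_r\le m_r$, and interlaced if these inequalities are strict. It is successive if $n_r<m_1$.

For $u\in V_r$, define $u^-,u^+\in V_r$ by $u^-(2p-1)=u^+(2p)=u(p)$ for $p\ge1$, all other values being $0$. Put $\hat u=u^-+u^+\in V_r$. Then $(u^-,u^+)$ is a twin pair. The maps $u\mapsto u^\pm$ preserve adjacency and disjointness, and $u\mapsto f(u^\pm)$ is finitary if $f$ is.

\begin{lemma}\label{lem:config}
\begin{enumerate}
\item If $v_1,\ldots,v_k$ vanish on the support of $u$, then both tuples $(u^\pm,\hat v_1,\ldots,\hat v_k)$ have the type of $(u,v_1,\ldots,v_k)$.
\item For $u,v\in V_r$, there are $u',v',z\in V_r$ so that $(u',z)$ and $(v',z)$ are successive, while $f(u')=f(u)$ and $f(v')=f(v)$ for every finitary $f$.
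\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each column at a position $p\ge1$ is either repeated or has a zero column inserted next to it. As the zero column already occurs at position $0$, the type is unchanged. For (2), take a position $p$ by which both $u$ and $v$ have attained $r$. Change all their values after $p$ to $r$, and let $z=s_{(p+1,\ldots,p+r)}$.
\end{proof}

The next lemma lets us pass between maps on $G$ and finitary maps.

\begin{lemma}\label{lem:dictionary}
Let $r\in\N$.
\begin{enumerate}
\item There is a map $\iota_r\colon G\to V_r$ that sends pairs at distance at most $1$ to adjacent pairs, and pairs at distance at least $2r$ to disjoint pairs.
\item There is a finitary map $\Phi_r\colon V_r\to G\cap[0,r]^\N$ with $\osc(\Phi_r)\le1$ and $\sep(\Phi_r)\ge r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in G$ and $p\ge1$, put $a_x(p)=\max\{0,r-\norm{x-x_p}\}$. Let $\iota_r(x)$ consist of $0$ followed by the blocks
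$$
\min\{a_x(p),1\},\;\min\{a_x(p),2\},\;\ldots,\;\min\{a_x(p),r\}\qquad(p=1,2,\ldots).
$$
This sequence is rigid and attains $r$, and (1) follows from the triangle inequality.

For (2), put $\Phi_r(u)(p)=\min\{u(p),\,r-\max_{q<p}u(q)\}$ for $p\ge1$. This vanishes after the first occurrence of $r$, so $\Phi_r$ is finitary, and clearly $\osc(\Phi_r)\le1$. If $u$ and $v$ are disjoint and $p$ is least with $u(p)\ge r/2$, then $\Phi_r(u)(p)\ge r/2$ and $\Phi_r(v)(p)=0$.
\end{proof}

By composing with $\iota_r$ and $\Phi_r$, we see that $M$ is weakly universal if and only if, for some $C$, the quantity $\sep(f)$ is unbounded as $f$ ranges over the finitary maps $V_r\to M$, $r\in\N$, with $\osc(f)\le C$. In particular, $\mathbb B$ is weakly universal. For a Banach space $Y$, we write
\begin{align*}
\CR(Y)&=\sup\{\sep(f)\mid r\in\N,\ f\colon V_r\to Y\text{ finitary},\ \osc(f)\le1\}\\
&=\sup\{\kappa_\phi(R)\mid R\in\N,\ \phi\colon G\to Y,\ \om_\phi(1)\le1\}.
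\end{align*}
This is the ratio $\CR(c_0,Y)$ of \cite{Ros23}. By rescaling, $Y$ is weakly universal if and only if $\CR(Y)=\infty$.

We now show that only the interlaced and twin types matter.

\begin{prop}\label{prop:twotypes}
Let $f\colon V_r\to M$ be finitary and $a>0$. Suppose that $d(f(u),f(v))\le a$ for all interlaced pairs and $d(f(u),f(v))\ge b$ for all twin pairs. Then there is $\phi\colon G\to M$ with $\om_\phi(1)\le2a$ and $\kappa_\phi(2r)\ge b/2$. In particular, $b\le4a\,\CR(M)$ if $M$ is a Banach space.
\end{prop}

\begin{proof}
Refine $f$ so that the validity of each of the inequalities $d(f(u),f(v))\le2a$ and $d(f(u),f(v))\ge b/2$ depends only on the type of $(u,v)$. Put $\phi=f\circ\iota_r$.

Suppose that $u$ and $v$ are disjoint. As $d(f(u^-),f(u^+))\ge b$, one of the two points $f(u^\pm)$ has distance at least $b/2$ from $f(\hat v)$. By Lemma \ref{lem:config}(1), we get $d(f(u),f(v))\ge b/2$. So $\kappa_\phi(2r)\ge b/2$.

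Now let $u=\iota_r(x)$ and $v=\iota_r(y)$, where $\norm{x-y}\le1$. Since $|a_x-a_y|\le1$, the form of the blocks shows that, for $j\ge 0$,
\begin{equation}\label{eq:padding}
\max\{u(p),v(p)\}>j\;\Rightarrow\;\text{the column $(j,j)$ occurs before position $p$}.
\end{equation}
After a position by which both sequences have attained $r$, change all their values to $r$. This affects neither $f(u)$, $f(v)$, adjacency nor \eqref{eq:padding}. Every column $(j,j)$ with $j\le r$ now occurs, say first at position $q_j$. By \eqref{eq:padding}, we have $0=q_0<\ldots<q_r$, and $u,v\le j$ up to position $q_j$.

For each $j\ge1$, replace the column at $q_j$ by two copies of itself. This gives a pair $(u',v')$ of the same type as $(u,v)$. Define $z=\min\{u',v'\}$, except that $z=j-1$ at the first of the two copies of the column at $q_j$. Every column of $(u',z)$ has the form $(j,j)$ or $(j,j-1)$. Up to and including the first copy of $q_j$, we have $u'\le j$ and $z\le j-1$. At the two copies, the columns are $(j,j-1)$ and $(j,j)$. It follows that $z\in V_r$ and that $(u',z)$ is interlaced. The same holds for $(v',z)$. Hence $d(f(u'),f(v'))\le2a$, and so $d(f(u),f(v))\le2a$.
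\end{proof}

\subsection{Summing maps without cancellation}
As in \cite{Ros17,Ros23}, we shall build a coarse embedding by adding maps that act on widely separated scales. The difficulty is that consecutive terms may cancel. Instead of placing them in different summands of $Y\oplus Y$, we use the following lemma.

\begin{lemma}\label{lem:cancel}
Let $f\colon V_r\to Y$ and $g\colon V_{r'}\to Y$ be finitary maps into a Banach space, with $\sep(f)\ge b$. There is $h\in V_\infty$ so that the maps $f'(u)=f(u^-\circ h)$ and $g'(z)=g(z^+\circ h)$ satisfy
$$
\norm{f'(u)-f'(v)+g'(z)-g'(w)}\ge b/2
$$
for all disjoint $u,v\in V_r$ and all $z,w\in V_{r'}$.
\end{lemma}

\begin{proof}
Write $\Delta(u,v,z,w)=f(u)-f(v)+g(z)-g(w)$. Refine $f$ and $g$ by a common $h$ so that the validity of $\norm{\Delta(u,v,z,w)}\ge b/2$ depends only on the type of the quadruple. Suppose that $v,z,w$ vanish on the support of $u$. The two vectors $\Delta(u^\pm,\hat v,\hat z,\hat w)$ differ by $f(u^-)-f(u^+)$, so one of them has norm at least $b/2$. By Lemma \ref{lem:config}(1), we get $\norm{\Delta(u,v,z,w)}\ge b/2$. Finally, whenever $u$ and $v$ are disjoint, this applies to the quadruple $(u^-,v^-,z^+,w^+)$.
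\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Let $Y$ be a Banach space that contains a coarse copy of $M$, so that $\CR(Y)=\infty$. Put $R_0=1$. By induction and rescaling, choose finitary maps $f_n\colon V_{r_n}\to Y$ and integers $R_n>\max\{R_{n-1},2r_n\}$ so that
$$
\osc(f_n)\le\frac{2^{-n}}{R_{n-1}},\qquad
\sep(f_n)\ge b_n:=2\Big(n+1+\sum_{k<n}D_k\Big),
$$
where $D_k=\diam f_k(V_{r_k})<\infty$.

Apply Lemma \ref{lem:cancel} to the pairs $(f_n,f_{n+1})$ with $n$ odd, and then to the resulting pairs with $n$ even. Each time, a map is only precomposed with a map that preserves adjacency and disjointness. So the bounds on $\osc$, $\sep$ and the diameters persist, as do the inequalities obtained in the first round. We may therefore assume that, for every $n$,
$$
\norm{f_n(u)-f_n(v)+f_{n+1}(z)-f_{n+1}(w)}\ge b_n/2
$$
whenever $u$ and $v$ are disjoint.

Let $\phi_n=f_n\circ\iota_{r_n}$, which has Lipschitz constant at most $2^{-n}/R_{n-1}$. Then $\phi(x)=\sum_n(\phi_n(x)-\phi_n(0))$ defines a $1$-Lipschitz map $G\to Y$. Suppose that $R_n\le\norm{x-y}<R_{n+1}$ with $n\ge1$. In the series for $\phi(x)-\phi(y)$, the sum of the terms $n$ and $n+1$ has norm at least $b_n/2$. The earlier terms contribute at most $\sum_{k<n}D_k$, and the later ones at most $\sum_{k\ge n+2}2^{-k}\le1$. Thus $\norm{\phi(x)-\phi(y)}\ge n$, and $\phi$ is a coarse embedding.
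\end{proof}

\subsection{Non-universal envelopes}
We use the following case of Kalton's theorem on property $\ku Q$ for reflexive spaces \cite[Theorem 4.1]{Kalton}. Suppose that $\psi$ maps the increasing $r$-tuples in $\N$ to a Hilbert space, and that $\norm{\psi(\bar n)-\psi(\bar m)}\le1$ whenever $n_1\le m_1\le\ldots\le n_r\le m_r$. Then, for every $\varepsilon>0$, there are $\bar n,\bar m$ with $n_r<m_1$ and $\norm{\psi(\bar n)-\psi(\bar m)}\le2+\varepsilon$.

\begin{lemma}\label{lem:l1}
Every finitary map $f\colon V_r\to\ell_1$ with $\osc(f)\le1$ has a refinement whose range has diameter at most $10$.
\end{lemma}

\begin{proof}
Refine $f$ so that the validity of $\norm{f(u)-f(v)}_1\le5$ depends only on the type. There is a map $S$ from $\ell_1$ to a Hilbert space with $\norm{S(x)-S(y)}^2=\norm{x-y}_1$. Kalton's theorem, applied to $\psi(\bar n)=S(f(s_{\bar n}))$, gives one successive pair whose images under $f$ are within $5$ of each other. So this holds for all successive pairs, and we conclude by Lemma \ref{lem:config}(2).
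\end{proof}

\begin{prop}\label{prop:sum}
If $(Y_i)_{i\in I}$ are Banach spaces with $\CR(Y_i)\le K$, then their $\ell_1$-sum $Y$ satisfies $\CR(Y)\le8K+23$.
\end{prop}

\begin{proof}
Let $f=(f_i)\colon V_r\to Y$ be finitary with $\osc(f)\le1$. As $f$ has countable range, we may assume that $I=\N$. Apply Lemma \ref{lem:l1} to the map $u\mapsto(\norm{f_i(u)})_i\in\ell_1$ and refine $f$ accordingly. Comparing with the value at one point, we find $m$ so that $\sum_{i>m}\norm{f_i(u)}\le11$ for all $u$.

Refine again so that $\lfloor m\norm{f_i(u)-f_i(v)}\rfloor$ depends only on the type of $(u,v)$ for each $i\le m$. Fix an interlaced pair and a twin pair. Let $a_i$ and $b_i$ be the respective distances between their images under $f_i$. Then $\sum_ia_i\le1$, and Proposition \ref{prop:twotypes} gives $b_i-\frac1m\le4K(a_i+\frac1m)$ for $i\le m$. Hence $\sep(f)\le\sum_ib_i\le8K+1+22$.
\end{proof}

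Let now $M$ be a countable space with an integer-valued metric, and assume that $M$ is not weakly universal. By Proposition \ref{prop:twotypes}, for each $a>0$ there is a number $N(a)$, independent of $r$, with the following concentration property.
\begin{itemize}
\item[($\dagger$)] If $P\colon V_r\to M$ is finitary and $d(P(u),P(v))\le a$ for all interlaced pairs, then $d(P(u),P(v))\le N(a)$ for some twin pair.
\end{itemize}
Choose positive integers $t_1,t_2,\ldots$ with $t_{l+1}\ge\max\{2t_l,N(2t_l)\}$. We regard the elements of $\ell_1(M)$ as signed measures and write $B(\xi,t)$ for closed balls in $M$. For $L\in\N$, let $Y_L$ be the space $\ell_1(M)$ with the equivalent norm
$$
\norm\mu_{(L)}=\norm\mu_1+[\mu],\qquad\text{where}\quad
[\mu]=\sup_{\xi\in M}\sum_{l=1}^L\big|\mu(B(\xi,t_l))\big|.
$$
The point of the next proposition is that the bound does not depend on $L$. Some such control is needed, since $\ell_1$-sums of spaces isomorphic to $\ell_1$ can be universal (see \cite{Sari}).

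\begin{prop}\label{prop:envelope}
For every $L$, we have $\CR(Y_L)\le56$.
\end{prop}

\begin{proof}
Let $u\mapsto\mu_u$ be a finitary map $V_r\to Y_L$ with oscillation at most $1$. By Lemma \ref{lem:l1}, we may assume that $\norm{\mu_u-\mu_v}_1\le10$ for all $u,v$. For each pair $(u,v)$, choose a centre $\xi(u,v)\in M$, depending only on $\mu_u-\mu_v$, at which the supremum defining $[\mu_u-\mu_v]$ is attained up to an error of $1$. By Corollary \ref{cor:refine}, we may assume that, for each $l\le L$,
\begin{enumerate}
\item[(i)] the validity of $d(\xi(u,v),\xi(u',v'))\le2t_l$ depends only on the type of $(u,v,u',v')$,
\item[(ii)] the integer $\lfloor2L\,\mu_z(B(\xi(u,v),t_l))\rfloor$ depends only on the type of $(z,u,v)$.
\end{enumerate}
Put
$$
\nu_u=\mu_{u^-}-\mu_{u^+},\qquad P(u)=\xi(u^-,u^+),\qquad
m_l(u,v)=\big|\nu_u(B(P(v),t_l))\big|.
$$
Then $P$ is finitary, $\norm{\nu_u}_1\le10$, and $[\nu_u-\nu_v]\le2$ for adjacent $u,v$. The types of $(u^-,u^-,u^+)$ and $(u^+,u^-,u^+)$ do not depend on $u$, so (ii) gives
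\begin{equation}\label{eq:constant}
|m_l(u,u)-m_l(v,v)|\le1/L\qquad\text{for all }u,v\in V_r\text{ and }l\le L.
\end{equation}
We shall find $u$ with $\sum_{l\le L}m_l(u,u)\le45$. This gives $\norm{\nu_u}_{(L)}\le10+45+1$, which proves the proposition because $u^-$ and $u^+$ are disjoint.

The type of $(u,v)$ determines that of $(u^-,u^+,v^-,v^+)$. So, by (i), the inequality $d(P(u),P(v))\le2t_l$ holds either for all interlaced pairs or for none. Let $k$ be the least $l\le L$ for which it holds, and let $k=L+1$ if there is no such $l$.

\emph{The scales below $k$.} Put $n=10L$, and choose staircases $u_0,\ldots,u_n$ so that $(u_i,u_j)$ is interlaced for all $i<j$. For $l<k$, the balls $B(P(u_i),t_l)$ are pairwise disjoint, whence
$$
\sum_{i=1}^n\sum_{l<k}m_l(u_0,u_i)\le L\norm{\nu_{u_0}}_1\le n.
$$
Thus $\sum_{l<k}m_l(u_0,u_i)\le1$ for some $i$. Since $[\nu_{u_i}-\nu_{u_0}]\le2$, we get $\sum_{l<k}m_l(u_i,u_i)\le3$. By \eqref{eq:constant},
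\begin{equation}\label{eq:small}
\sum_{l<k}m_l(u,u)\le4\qquad\text{for all }u\in V_r.
\end{equation}
This finishes the proof if $k=L+1$, so assume that $k\le L$.

\emph{The scales above $k+1$.} By ($\dagger$), there is a twin pair $(u,v)$ with
$$
d(P(u),P(v))\le N(2t_k)\le t_{k+1}.
$$
The triples $(u^-,v^-,v^+)$ and $(u^+,v^-,v^+)$ both have the type
$$
(0,0,0),(1,0,0),(0,1,0),(0,0,1),\ldots,(r,0,0),(0,r,0),(0,0,r).
$$
So (ii) gives $m_l(u,v)\le1/L$ for all $l\le L$. For $l\ge k+2$, we have
$$
B(P(v),t_{l-1})\subseteq B(P(u),t_l)\subseteq B(P(v),t_{l+1}).
$$
Hence the symmetric difference of $B(P(u),t_l)$ and $B(P(v),t_l)$ lies in the annulus $A_l=B(P(v),t_{l+1})\setminus B(P(v),t_{l-1})$. No point belongs to more than two of these annuli, and so
$$
\sum_{l=k+2}^Lm_l(u,u)\le\sum_{l=k+2}^L\big(m_l(u,v)+|\nu_u|(A_l)\big)\le1+20.
$$

The scales $k$ and $k+1$ contribute at most $10$ each. Together with \eqref{eq:small}, this gives $\sum_{l\le L}m_l(u,u)\le4+21+20=45$.
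\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Up to coarse equivalence, we may assume that $M$ is countable with an integer-valued metric. Let $Y$ be the $\ell_1$-sum of the spaces $Y_{4^n}$, $n\in\N$. It is separable and, by Propositions \ref{prop:sum} and \ref{prop:envelope},
\begin{equation}\label{eq:absolute}
\CR(Y)\le8\cdot56+23=471.
\end{equation}
In particular, $Y$ is not universal.

Let $\mathbf 1_x$ denote the unit mass at $x$. Given $x,y,\xi\in M$, there are at most $d(x,y)$ integers $t$ for which $B(\xi,t)$ contains exactly one of $x$ and $y$. Therefore $\norm{\mathbf 1_x-\mathbf 1_y}_{(L)}\le2+d(x,y)$. On the other hand, taking $\xi=x$ shows that $\norm{\mathbf 1_x-\mathbf 1_y}_{(L)}\ge L$ when $d(x,y)>t_L$. Fix $o\in M$ and define $\phi\colon M\to Y$ by
$$
\phi(x)=\big(2^{-n}(\mathbf 1_x-\mathbf 1_o)\big)_{n\in\N}.
$$
Then $\om_\phi(t)\le2+t$, and $\kappa_\phi(t)\ge2^n$ for $t>t_{4^n}$. So $\phi$ is a coarse embedding.
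\end{proof}

\begin{cor}
\begin{enumerate}
\item A class of separable metric spaces is a test class for all Banach spaces, without restriction on the density, if and only if it has a weakly universal member.
\item If a direct sum $Y\oplus Z$ of Banach spaces is universal, then $Y$ or $Z$ is universal.
\item If the unit ball of $c_0$ uniformly embeds into a Banach space $Y$, then $c_0$ coarsely embeds into $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
One direction of (1) is Theorem B(1). For the other, take the $\ell_1$-sum, over the isometry types in the class, of the spaces constructed above, and use \eqref{eq:absolute} and Proposition \ref{prop:sum}. In (2), the same proposition shows that $Y$ or $Z$ is weakly universal, and Theorem B(1) applies. For (3), let $\psi$ be the uniform embedding. The maps $f_r=\psi\circ(\frac1r\Phi_r)$ satisfy $\osc(f_r)\le\om_\psi(\frac1r)\to0$ and $\sep(f_r)\ge\kappa_\psi(\frac12)>0$. Hence $\CR(Y)=\infty$.
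\end{proof}

\subsection{Analytic classes}
It remains to show that amalgams can be made to avoid weak universality. Proposition \ref{prop:branch} gives no useful control on the expansion modulus, so we need a different way of finding a branch.

\begin{lemma}\label{lem:chain}
Let $T$ be a tree as in Section \ref{sec:amalgam}, and let $g\colon V_r\to T$ be a finitary map that sends adjacent pairs to comparable pairs. Then the range of some refinement of $g$ is a chain.
\end{lemma}

\begin{proof}
Refine $g$ so that the validity of $g(u)\le g(v)$ depends only on the type of $(u,v)$. For $i\ge0$, let $u_i=s_{(i+2,i+4,\ldots,i+2r)}$. The pairs $(u_i,u_{i+1})$ are interlaced. So either $g(u_i)\le g(u_{i+1})$ for all $i$, or $g(u_i)>g(u_{i+1})$ for all $i$. The latter is impossible in a tree, and thus $g(u_0)\le g(u_{2r})$. As $(u_0,u_{2r})$ is successive, we have $g(u)\le g(z)$ for every successive pair $(u,z)$. By Lemma \ref{lem:config}(2), any two values of $g$ have a common upper bound, so they are comparable.
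\end{proof}

\begin{prop}\label{prop:weakamalgam}
Let $A\subseteq\D$ be an analytic set with no weakly universal element. Then all the spaces $(\N,d)$, $d\in A$, coarsely embed into one countable metric space that is not weakly universal.
\end{prop}

\begin{proof}
We may assume that $A$ is a non-empty set of integer-valued metrics. Let $N_C$ be the Borel maps of Lemma \ref{lem:bounded}(2). For $d\in A$, define $\lambda_1=1$ and $\lambda_{l+1}=\max\{2\lambda_l,N_{\lambda_l}(d)\}$, and put
$$
d'(n,m)=\min\{l\in\N\mid d(n,m)\le\lambda_l\}\quad\text{for }n\neq m,\qquad d'(n,n)=0.
$$
Since $\lambda_{l+1}\ge2\lambda_l$, this is a metric. It is coarsely equivalent to $d$ and depends on $d$ in a Borel manner. If $d'(n,m)\le C$, where $C\in\N$, then $d(n,m)\le\lambda_C$. If $d'(n,m)\ge C+2$, then $d(n,m)>N_{\lambda_C}(d)$. By the choice of $N_{\lambda_C}$ and Lemma \ref{lem:dictionary}(1), every finitary map $g\colon V_r\to(\N,d')$ therefore satisfies
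\begin{equation}\label{eq:uniform}
\osc(g)\le C\;\Rightarrow\;\sep(g)<C+2.
\end{equation}

Let $E=E(T,\delta)$ be obtained from Lemma \ref{lem:tree} for the analytic set $\{d'\mid d\in A\}$. Suppose that $f\colon V_r\to E$ is finitary with $\osc(f)\le C\in\N$, and put $g=\pi_C\circ f$. Then $\osc(g)\le3C$ and $\sep(g)\ge\sep(f)-2C$. By \eqref{eq:comparable} and Lemma \ref{lem:chain}, some refinement of $g$ takes its values in a single branch. Now \eqref{eq:uniform} gives $\sep(g)<3C+2$, and so $\sep(f)<5C+2$. Thus $E$ is not weakly universal.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B(1), a Banach space that is not universal is not weakly universal. So the weak version of Lemma \ref{lem:easy} gives (2)$\Rightarrow$(3)$\Rightarrow$(1). If (2) fails, then Proposition \ref{prop:weakamalgam} and Theorem B(2) provide a separable Banach space that is not universal and contains a coarse copy of every member of $\ku C$. Thus (1) fails.
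\end{proof}

\begin{proof}[Proof of Corollary D]
The Kuratowski--Ryll-Nardzewski selection theorem \cite[Theorem 12.13]{Kechris} provides a Borel map assigning a code $d_X\in\D$ to each closed subspace $X$ of $C[0,1]$. The set $\{d_X\mid X\in\ku A\}$ is analytic, and by Theorem B(1) it has no weakly universal element. The first assertion now follows from Theorem C.

Suppose next that all members of a class of separable Banach spaces coarsely embed into a separable metric space $E$ that is not universal. Apply the first assertion to the analytic class of all $X$ for which $(\N,d_X)$ coarsely embeds into $E$. It shows that $E$ may be replaced by a separable Banach space. The converse is trivial.
\end{proof}

\section{A remark on spaces without rays}

The Schauder basis rank of \cite[Section 2.3]{BR} is built from coarse embeddings of the groups $\Z[A]$, where $A$ is a finite set of basis vectors. If a space contains no coarse copy of $[0,\infty)$, then only $A=\emptyset$ can occur, and that rank equals $1$. The following proposition thus shows that it cannot take the place of $\rk$ in Theorem A.

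\begin{prop}
There are countable metric spaces $E_\alpha$, $\alpha<\om_1$, that contain no coarse copy of $[0,\infty)$ and form a test class for separable metric spaces.
\end{prop}

\begin{proof}
Order $\ku S_\alpha$ by end-extension, and put $\delta(A,B)=\norm{x_{|A|+1}-x_{|B|+1}}$ for comparable $A$ and $B$. Let $E_\alpha=E(\ku S_\alpha,\delta)$. Since $\ku S_\alpha$ has no infinite branch, Proposition \ref{prop:branch} shows that $E_\alpha$ contains no coarse copy of $[0,\infty)$. If $\emptyset=A_0,A_1,\ldots,A_k=A$ are the initial segments of $A\in\ku S_\alpha$, then $(1;A_0,\ldots,A_k;1,\ldots,k+1)$ belongs to $\ku T(E_\alpha)$. This defines a strictly increasing map $\ku S_\alpha\to\ku T(E_\alpha)$. Hence $\rk(E_\alpha)\ge\om^\alpha$, and Theorem A applies.
\end{proof}

\end{document}
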